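\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rnn}{\mathbb{R}^{2n}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\BJ}{\operatorname{Op}_{\mathrm{BJ}}}
\newcommand{\W}{\operatorname{Op}_{\mathrm{W}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pv}{\operatorname{p.v.}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[On Born--Jordan Dequantization]{On Born--Jordan Dequantization: Entire Symbols and Sharp Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cordero, de Gosson and Nicola proved that every continuous linear operator $\cS(\R^n)\to\cS'(\R^n)$ is the Born--Jordan quantization of some temperate distribution. We show that the symbol can always be taken to be an entire function of order two, with polynomial growth on the real phase space. It is given by an explicit formula, which is linear and continuous in the operator. The constant in our growth estimate is optimal, and in a suitable scale of spaces of entire functions one critical value separates uniqueness from existence. We also determine all pairs of weighted Sobolev spaces between which dequantization is possible, endpoints included. The same formula works for each of them.
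\end{abstract}

\maketitle

\section{Introduction}
A quantization rule turns functions of $z=(x,p)\in\rnn$ into operators, and dequantization is the passage back from an operator to a symbol. For the Weyl rule this is straightforward, since $\W$ is a bijection from $\cS'(\rnn)$ onto the space of continuous linear operators $\cS(\R^n)\to\cS'(\R^n)$. The older rule of Born and Jordan \cite{bj}, extended to arbitrary symbols $a\in\cS'(\rnn)$ as in \cite{bdo,cgn}, is given by
\begin{equation}\label{defT}
\BJ(a)=\W(Ta),\qquad T=\Theta(\hbar D),\qquad \Theta(z)=\frac{\sin(xp/2\hbar)}{xp/2\hbar},
\end{equation}
where $xp=x\cdot p$ and $D=-i\partial_z$. Thus the Born--Jordan symbols of $\W(b)$ are the solutions of $Ta=b$. The difficulty is that $\Theta$ vanishes on the infinitely many hyperboloids $xp=2\pi k\hbar$, $k\in\mathbb{Z}\setminus\{0\}$.

Cordero, de Gosson and Nicola \cite{cgn} showed, by division of distributions, that $T$ maps $\cS'(\rnn)$ onto itself. They proved the same for the space of symbols whose symplectic Fourier transform is supported in $|z|\leq r$, where $T$ is injective exactly when $r<\sqrt{4\pi\hbar}$. They also raised the question of invertibility in weighted Sobolev, modulation and Wiener amalgam spaces. Later they solved $Ta=b$ in the Shubin classes, modulo Schwartz functions \cite{shubin}. The direct problem, from $a$ to the operator, is studied in \cite{tfa,gt}. As is pointed out in \cite{shubin,gn}, the existence theorem of \cite{cgn} gives no formula for the symbol and says nothing about its regularity.

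Since $T$ is an averaging operator, one might expect $a$ to be more singular than $b$. It turns out that $a$ need not be singular at all. For $\kappa\geq0$ let $\cB_\kappa$ be the space of functions on $\rnn$ having an entire extension such that, for some $C,N>0$,
\[
|a(\zeta)|\leq C(1+|\zeta|)^N\exp\Big(\frac{\kappa}{\hbar}|\re\zeta|\,|\im\zeta|\Big),\qquad\zeta\in\mathbb{C}^{2n},
\]
and set
\[
\cC_\kappa=e^{i\kappa xp/\hbar}\,\cB_\kappa+e^{-i\kappa xp/\hbar}\,\cB_\kappa\subset\cB_{2\kappa}.
\]
These spaces increase with $\kappa$, and for $\kappa=0$ they consist of the polynomials. Our main result is the following (Theorem \ref{main}).\par\medskip
{\it Every continuous linear operator $\widehat A=\W(b):\cS(\R^n)\to\cS'(\R^n)$ has a Born--Jordan symbol $a\in\cC_1\subset\cB_2$. One can take $a=Rb$, where $R$ is an explicit continuous linear right inverse of $T$ on $\cS'(\rnn)$, which preserves real symbols and polynomials.}\par\medskip
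In particular $a$ is a smooth function with $|\partial^\alpha a(z)|\leq C_\alpha(1+|z|)^{N+|\alpha|}$, however singular the operator is. Unlike the Weyl calculus, the Born--Jordan calculus has no need of distributional symbols. The constants cannot be lowered, and uniqueness is lost exactly where existence is gained (Theorem \ref{threshold}).\par\medskip
{\it Every operator has a Born--Jordan symbol in $\cB_\kappa$ if and only if $\kappa\geq2$, and in $\cC_\kappa$ if and only if $\kappa\geq1$. The map $\BJ$ is injective on $\cC_\kappa$ if and only if $\kappa<1$.}\par\medskip
One would of course prefer a symbol class with both existence and uniqueness. No such class can be stable under differentiation, or under translations (Proposition \ref{nogo}).

We then consider the weighted Sobolev spaces $H^{s,m}$, $s,m\in\R$, with norm $\|\langle z\rangle^m\langle D\rangle^sa\|_{L^2(\rnn)}$. Here the question in \cite{cgn} has a complete answer (Theorem \ref{sobolev}).\par\medskip
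{\it Every operator with Weyl symbol in $H^{s,m}$ has a Born--Jordan symbol in $H^{s',m'}$ if and only if
\begin{equation}\label{range}
m'<-\tfrac12,\qquad m'\leq m-1,\qquad s'+m'\leq s+\min(m,0)-2.
\end{equation}
In all these cases $R:H^{s,m}\to H^{s',m'}$ is bounded.}\par\medskip
For example, every Hilbert--Schmidt operator has a Born--Jordan symbol with $\langle z\rangle^{-2}a\in L^2$, and the exponent $2$ is optimal. For modulation and Wiener amalgam spaces with power weights we decide when $T$ is injective and show that it never maps the space onto itself (Proposition \ref{modulation}). We do not determine the analogue of \eqref{range} for these spaces.

Our construction uses ideas from scattering theory. The operator $T$ is the average of a Schr\"odinger-type group over a unit time interval, so $Ta=b$ is essentially a difference equation. We split $b$ into an outgoing and an incoming part, and sum forward in time for the first and backward for the second. Such splittings go back to Enss \cite{enss}. Mourre \cite{mourre} and Perry \cite{perry} defined them through the generator of dilations, and analytic functions of that generator are used in \cite{soffer}. We replace dilations by the gradient flow of $xp$, and use complex values of the flow parameter, as in complex scaling \cite{ac}. The resulting series is handled by the Euler--Maclaurin formula, a classical tool for difference equations \cite{norlund}. The use of $xp$ as a coordinate in the Sobolev estimates comes from \cite{cgn}, and the exponent $-1/2$ in \eqref{range} is familiar from the work of Agmon and H\"ormander \cite{ah}.

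Section 2 contains notation and some preliminary estimates. In Section 3 we write $T$ as an average and examine its action on entire functions. The operator $R$ is constructed in Section 4. Section 5 treats invertibility in spaces of entire functions, and Section 6 treats weighted Sobolev and related spaces.

\section{Notation and preliminary results}
\subsection{Notation}
The dilation $z\mapsto\sqrt\hbar\,z$ reduces all our statements to the case $\hbar=1$, which we assume from now on. Function spaces are over $\rnn$. The pairing $\langle\cdot,\cdot\rangle$ between $\cS'$ and $\cS$ is bilinear, and
\[
\|f\|_N=\max_{|\alpha|+|\beta|\leq N}\sup_y|y^\alpha\partial^\beta f(y)|,\qquad \widehat f(\xi)=\int e^{-iz\cdot\xi}f(z)\,dz.
\]
The spectrum of $f$ is the support of $\widehat f$. We write $\langle z\rangle=(1+|z|^2)^{1/2}$ and $\|f\|_{L^q_m}=\|\langle z\rangle^mf\|_{L^q}$, and $e_1$ is the first basis vector of $\rnn$. We set
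\[
S(x,p)=(p,x),\qquad Q(z)=xp=\tfrac12z\cdot Sz.
\]
The matrix $S$ is symmetric, $S^2=I$ and $\operatorname{tr}S=0$. Hence $\det e^{\tau S}=1$, and $e^{i\theta S}=\cos\theta+iS\sin\theta$ is unitary for real $\theta$. For $z,w\in\rnn$,
\begin{equation}\label{imQ}
\im Q(z+iw)=z\cdot Sw.
\end{equation}

\subsection{Weighted Sobolev spaces}\label{wss}
The norm of $f$ in $H^{s,m}$ is a constant multiple of the norm of $\langle\xi\rangle^s\widehat f$ in the usual Sobolev space $H^m$. We recall some standard facts about localization and changes of variables in $H^m$. They follow from the Leibniz and chain rules for $m\in\mathbb{N}$, and by duality and interpolation for all real $m$.

Throughout, $\lambda$ ranges over $1,2,4,\ldots$ For $\chi\in C_c^\infty(\rnn\setminus\{0\})$,
\begin{equation}\label{LP1}
\sum_\lambda\lambda^{2s}\|\chi(D/\lambda)f\|_{L^2_m}^2\leq C\|f\|_{H^{s,m}}^2.
\end{equation}
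Fix a real even function $\chi_0\in C_c^\infty(\{|\xi|<1\})$, equal to $1$ near $0$. If $\chi_0(\xi/2)-\chi_0(\xi)$ is written as a finite sum of functions $\chi_\nu\in C_c^\infty(\rnn\setminus\{0\})$, $\nu\geq1$, then
\begin{equation}\label{LP2}
\|(1-\chi_0(D))f\|_{H^{s,m}}^2\leq C\sum_{\nu\geq1}\sum_\lambda\lambda^{2s}\|\chi_\nu(D/\lambda)f\|_{L^2_m}^2.
\end{equation}
Let $\Psi$ be a diffeomorphism defined on an open set $\Omega\subset\rnn\setminus\{0\}$, and let $\chi\in C_c^\infty(\Omega)$. For $f\in\cS'$ define $\Lambda^\chi_\lambda f$, with spectrum in $\lambda\Psi(\operatorname{supp}\chi)$, by
\begin{equation}\label{Lambda}
\widehat{\Lambda_\lambda^\chi f}(\lambda\Psi(\xi))=\chi(\xi)\widehat f(\lambda\xi).
\end{equation}
On the relevant sets, the derivatives of positive order of $\xi\mapsto\lambda\Psi(\xi/\lambda)$ and of its inverse are bounded uniformly in $\lambda$. Therefore, uniformly in $\lambda$,
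\begin{equation}\label{equiv}
\|\Lambda^\chi_\lambda f\|_{L^2_m}\asymp\|\chi(D/\lambda)f\|_{L^2_m}.
\end{equation}

\subsection{Sums of translates}
The following estimate is the source of the conditions \eqref{range}. We write $y=(y_1,y')\in\R\times\R^{2n-1}$.

\begin{lemma}\label{hardy}
Let $m'<-1/2$, $m'\leq m-1$ and $J\geq|m|+|m'|+2$. For $f\in\cS$ put $u(y)=\sum_{k\geq0}f(y-(k+\frac12)\lambda e_1)$. Then, with $C$ independent of $\lambda$,
\[
\|u\|_{L^2_{m'}}\leq C\lambda^{m'-\min(m,0)}\big(\|f\|_{L^2_m}+\|1_{\{y_1<0\}}|y_1|^Jf\|_{L^2_m}\big).
\]
\end{lemma}
\begin{proof}
Let $\Sigma=\{-\lambda/4\leq y_1<3\lambda/4\}$. We cut $f$ into its restrictions to the half-space $y_1\geq-\lambda/4$ and to the slabs $\Sigma-j\lambda e_1$, $j\geq1$.

Suppose first that $f$ is supported in the half-space. For $y\in\Sigma$, the value $u(y+(k+\frac12)\lambda e_1)$ is $0$ if $k<0$ and $\sum_{j=0}^kc_j$ if $k\geq0$, where $c_j=f(y+j\lambda e_1)$. With $r=1+|y'|/\lambda$ we have, for $j,k\geq0$,
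\[
\langle y+(k+\tfrac12)\lambda e_1\rangle\asymp\lambda(r+k),\qquad C^{-1}(r+j)\leq\langle y+j\lambda e_1\rangle\leq C\lambda(r+j).
\]
Hardy's inequality $\int_0^\infty t^{2m'}|\int_0^tg|^2dt\leq C\int_0^\infty t^{2m'+2}|g|^2dt$ holds for $m'<-1/2$. Taking $g=|c_j|$ on $[r+j,r+j+1)$ and $g=0$ on $[0,r)$, we get
\[
\sum_{k\geq0}(r+k)^{2m'}\Big|\sum_{j=0}^kc_j\Big|^2\leq C\sum_{j\geq0}(r+j)^{2m'+2}|c_j|^2,
\]
uniformly in $r\geq1$. Moreover
\[
(r+j)^{m'+1}\leq(r+j)^m\leq C\lambda^{-\min(m,0)}\langle y+j\lambda e_1\rangle^m.
\]
Integration over $\Sigma$ gives $\|u\|_{L^2_{m'}}\leq C\lambda^{m'-\min(m,0)}\|f\|_{L^2_m}$.

Suppose now that $f$ is supported in $\Sigma-j\lambda e_1$, where $y_1<0$ and $|y_1|\asymp j\lambda$. The translates of $f$ do not overlap, and
\[
\sum_{k\geq0}\langle y+(k+\tfrac12)\lambda e_1\rangle^{2m'}\leq C\langle y'\rangle^{2m'+1}\leq C\langle y'\rangle^{2m}\leq C'\langle y\rangle^{2m}\langle y_1\rangle^{2|m|}.
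\]
Hence $\|u\|_{L^2_{m'}}\leq C(j\lambda)^{-|m'|-2}\||y_1|^Jf\|_{L^2_m}$. Summing over $j\geq1$ completes the proof.
\end{proof}

\section{Born--Jordan operators with entire symbols}
\subsection{The Weyl symbol as a time average}
Consider the group $U_t=e^{-itQ(D)}$, which acts continuously on $\cS$ and on $\cS'$. For $t\neq0$ and $f\in\cS$,
\begin{equation}\label{Et}
U_tf=E_t\ast f,\qquad E_t(z)=(2\pi|t|)^{-n}e^{iQ(z)/t}.
\end{equation}
By \eqref{defT},
\begin{equation}\label{average}
T=\int_{-1/2}^{1/2}U_t\,dt,\qquad T(\partial_tU_t)=(\partial_tU_t)T=U_{t+1/2}-U_{t-1/2}.
\end{equation}
Since $\Theta$ is real and even, $T$ commutes with complex conjugation. Notice that $U_{-1/2}$ takes the entire function $E_{1/2}=\pi^{-n}e^{2iQ}$ to the Dirac measure $\delta$. This focusing is what allows a smooth Born--Jordan symbol to have a singular Weyl symbol.

\subsection{Rotation of the domain of integration}
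By \eqref{imQ} we have $e^{icQ}\in\cB_{|c|}$ for real $c$. Therefore $\cC_\kappa\subset\cB_{2\kappa}$, and $\cC_\kappa\subset\cC_{\kappa'}$ for $\kappa\leq\kappa'$. We will also consider entire functions satisfying the weaker estimate
\begin{equation}\label{weak}
|a(z+iw)|\leq C(1+|z|+|w|)^Ne^{\kappa|z||w|+M|w|^2},\qquad\kappa,M\geq0.
\end{equation}
Cauchy's inequalities on polydiscs of radius $(1+|z|+|w|)^{-1}$ show that $\partial^\alpha a$ satisfies \eqref{weak} with $N+|\alpha|$ in place of $N$. In particular $\cB_\kappa$ and $\cC_\kappa$ are stable under differentiation.

\begin{lemma}\label{rotation}
Let $a$ be entire and satisfy \eqref{weak}. Let $t_0>0$ and $0<\theta\leq\pi/4$ be such that $t_0(\kappa+M\tan\theta)<1$. Then $U_ta(z)$ is a continuous function on $[-t_0,t_0]\times\rnn$, and for $0\leq t\leq t_0$,
\begin{equation}\label{rot}
U_{\pm t}a(z)=(2\pi)^{-n}\int_{\rnn}e^{\pm iQ(e^{\pm i\theta S}y)}a(z+\sqrt t\,e^{\pm i\theta S}y)\,dy.
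\end{equation}
\end{lemma}
\begin{proof}
Let $c=1-t_0(\kappa+M\tan\theta)>0$. If $\theta$ is replaced by $\vartheta\in[0,\theta]$, then by \eqref{imQ} and \eqref{weak} the integrand and its $y$-gradient are bounded by
\begin{equation}\label{dom}
C\exp(-c\sin\vartheta\cos\vartheta\,|y|^2+C|y|),
\end{equation}
uniformly for $0\leq t\leq t_0$ and bounded $z$. So the right-hand side of \eqref{rot} is continuous in $(t,z)$. Since $U_ta$ is continuous in $t$ with values in $\cS'$, it suffices to prove \eqref{rot} for $t>0$.

Replace $a$ by $a_\epsilon(\zeta)=e^{-\epsilon\zeta\cdot\zeta}a(\zeta)$, $0<\epsilon\leq1$, whose restriction to $\rnn$ is in $\cS$. The bound \eqref{dom} then holds with the extra factor $\exp(-\epsilon t\cos2\vartheta\,|y|^2)$, so the integrand has Gaussian decay uniformly in $\vartheta\in[0,\theta]$. For any entire $f$,
\[
\partial_\vartheta\big[f(e^{\pm i\vartheta S}y)\big]=\pm i\operatorname{div}_y\big[f(e^{\pm i\vartheta S}y)\,Sy\big],
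\]
because $\operatorname{tr}S=0$. Hence the integral does not depend on $\vartheta$. At $\vartheta=0$ it gives $U_{\pm t}a_\epsilon(z)$, by \eqref{Et}. This proves \eqref{rot} for $a_\epsilon$. As $\epsilon\to0$ we have $a_\epsilon\to a$ in $\cS'$, and the right-hand sides converge locally uniformly by \eqref{dom}.
\end{proof}

\section{An explicit dequantization formula}
\subsection{Outgoing and incoming parts}
Let $V_\tau f(z)=f(e^{\tau S}z)$, $\tau\in\R$. Then $\widehat{V_\tau f}=V_{-\tau}\widehat f$, and $V_\tau$ increases each seminorm $\|\cdot\|_N$, and each $H^{s,m}$ norm, at most by a factor $Ce^{C|\tau|}$. We define
\begin{equation}\label{P}
P_\pm f=\frac12f\pm\frac1{2\pi i}\pv\int_\R e^{-\tau^2}V_\tau f\,\frac{d\tau}\tau.
\end{equation}
These operators are continuous on $\cS$. They are transposes of each other, so they extend to $\cS'$. They preserve polynomials, and
\[
P_++P_-=I,\qquad P_-f=\overline{P_+\overline f}.
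\]

For $t>0$, $\zeta=z+iw\in\mathbb{C}^{2n}$ and $y\in\rnn$ we introduce the kernel
\begin{equation}\label{K}
K(t,\zeta,y)=\frac i{2\pi}\int_{\R+i\theta}e^{-\tau^2}E_t(\zeta-e^{\tau S}y)\,\frac{d\tau}\tau,\qquad0<\theta<\frac\pi2.
\end{equation}
To see that the integral converges, write $\tau=\sigma+i\theta$ and
\[
v=e^{\sigma S}y,\qquad\gamma=\sin\theta\cos\theta,\qquad v_0=\frac12\Big(\frac z{\cos\theta}+\frac{Sw}{\sin\theta}\Big).
\]
Using \eqref{imQ} and completing the square, we find
\begin{align}
\im Q(\zeta-e^{\tau S}y)&=(z-v\cos\theta)\cdot(Sw-v\sin\theta)\nonumber\\
&=\gamma|v-v_0|^2-\tfrac14\big(|z|^2\tan\theta+|w|^2\cot\theta-2z\cdot Sw\big).\label{square}
\end{align}
Thus $E_t(\zeta-e^{\tau S}y)$ is bounded on closed substrips of $0<\im\tau<\pi/2$, locally uniformly in $\zeta$. It follows that $K$ is independent of $\theta$ and entire in $\zeta$.

If $w=0$, the bound persists down to $\im\tau=0$. Moving the contour to the real axis gives
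\[
K(t,z,y)=\frac12E_t(z-y)+\frac1{2\pi i}\pv\int_\R e^{-\tau^2}E_t(z-e^{-\tau S}y)\,\frac{d\tau}\tau.
\]
The truncated integrals are bounded by a fixed polynomial in $|y|$, and $V_{-\tau}$ is the transpose of $V_\tau$. Hence, for $b\in\cS$,
\begin{equation}\label{UK}
U_tP_+b(z)=\langle b,K(t,z,\cdot)\rangle.
\end{equation}

\begin{lemma}\label{kernel}
Let $\Phi(z+iw)=|z||w|-z\cdot Sw$. For all integers $j,N\geq0$,
\[
\|\partial_t^jK(t,\zeta,\cdot)\|_N\leq C_{j,N}\,t^{N/2-n-j}(1+|\zeta|)^{6j+3N+2}e^{\Phi(\zeta)},\qquad t\geq\tfrac12,\ \zeta\in\mathbb{C}^{2n}.
\]
\end{lemma}
\begin{proof}
We adapt the contour to $\zeta$. Let $\rho=1+|\zeta|$ and choose
\[
\tan\theta=\frac{|w|+\rho^{-1}}{|z|+\rho^{-1}}\in[\rho^{-2},\rho^2].
\]
Then $|z|^2\tan\theta$ and $|w|^2\cot\theta$ are both at most $|z||w|+1$. Also $|\tau|$, $\sin\theta$ and $\cos\theta$ are all at least $\gamma\geq\rho^{-2}/2$, so that $|v_0|\leq2\rho^3$. Put $u=\zeta-e^{\tau S}y$ and $\mu=(\gamma/t)^{1/2}|v-v_0|$. Since $\Phi\geq0$ and $t\geq1/2$, \eqref{square} gives
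\[
|E_t(u)|\leq t^{-n}e^{(\Phi(\zeta)+1)/(2t)-\mu^2}\leq t^{-n}e^{\Phi(\zeta)+1-\mu^2}.
\]
Moreover
\[
|u|\leq|\zeta|+|v|\leq C\rho^3\sqrt t\,(1+\mu),\qquad|y|\leq e^{|\sigma|}|v|.
\]
From $E_t(u)=t^{-n}E_1(u/\sqrt t)$ we see that $\partial_t^j\partial_u^\beta E_t(u)$ equals $t^{-j-|\beta|/2}E_t(u)$ times a polynomial in $u/\sqrt t$ of degree at most $2j+|\beta|$. The matrix $\partial u/\partial y$ has norm $e^{|\sigma|}$. So for $|\alpha|+|\beta|\leq N$,
\[
\big|y^\alpha\partial_t^j\partial_y^\beta[E_t(\zeta-e^{\tau S}y)]\big|\leq Ce^{N|\sigma|}t^{N/2-n-j}\big(\rho^3(1+\mu)\big)^{2j+N}e^{\Phi(\zeta)-\mu^2}.
\]
The factor $(1+\mu)^{2j+N}e^{-\mu^2}$ is bounded, and $|e^{-\tau^2}/\tau|\leq C\rho^2e^{-\sigma^2}$. Integration in $\sigma$ gives the result.
\end{proof}

By the lemma and the density of $\cS$, formula \eqref{UK} holds for every $b\in\cS'$ when $t\geq1/2$.

\subsection{The right inverse}
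We now set
\begin{equation}\label{L}
L(\zeta,y)=-\sum_{k=0}^\infty(\partial_tK)(k+\tfrac12,\zeta,y).
\end{equation}
By Lemma \ref{kernel} with $N=0$, the series converges uniformly in $y$ and locally uniformly in $\zeta$. The lemma does not give convergence in $\cS$. Nevertheless the sum is a Schwartz function of $y$.

\begin{theorem}\label{main}
We have $L(\zeta,\cdot)\in\cS$ for every $\zeta\in\mathbb{C}^{2n}$. The formula
\begin{equation}\label{R}
Rb(z)=\langle b,2\re L(z,\cdot)\rangle,\qquad z\in\rnn,
\end{equation}
defines a continuous linear operator on $\cS'$, and
\[
Rb\in\cC_1,\qquad\BJ(Rb)=\W(b)\qquad\text{for every }b\in\cS'.
\]
If $b$ is real, so is $Rb$. If $b$ is a polynomial, so is $Rb$.
\end{theorem}
\begin{proof}
For fixed $\zeta$ and $y$ we have $\partial_t^jK=O(t^{-n-j})$ for all $j$. So the Euler--Maclaurin formula applies to \eqref{L}, with no boundary terms at infinity. For every $J\geq1$ it gives
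\begin{equation}\label{EM}
L(\zeta,y)=\sum_{j=0}^J\frac{B_j}{j!}\partial_t^jK(\tfrac12,\zeta,y)+\frac{(-1)^J}{J!}\int_0^\infty B_J(\{t\})\,\partial_t^{J+1}K(t+\tfrac12,\zeta,y)\,dt.
\end{equation}
Here $B_j(\cdot)$ are the Bernoulli polynomials, $B_j=B_j(0)$, and $\{t\}$ is the fractional part of $t$. Given $N$, take $J=N+1$. By Lemma \ref{kernel} the integral converges absolutely in the norm $\|\cdot\|_N$. Since the left-hand side does not depend on $J$, we obtain $L(\zeta,\cdot)\in\cS$ and
\begin{equation}\label{Lbound}
\|L(\zeta,\cdot)\|_N\leq C_N(1+|\zeta|)^{M_N}e^{\Phi(\zeta)}
\end{equation}
for suitable constants $C_N,M_N$.

Define $R_+b(\zeta)=\langle b,L(\zeta,\cdot)\rangle$. This function is clearly entire if $b\in\cS$. A general $b\in\cS'$ is the limit of an equicontinuous sequence of Schwartz functions, so $R_+b$ is entire by \eqref{Lbound} and Montel's theorem. Since $e^{\Phi(\zeta)}=|e^{iQ(\zeta)}|e^{|z||w|}$, we have
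\[
R_+b\in e^{iQ}\cB_1.
\]
As $\Phi=0$ on $\rnn$, \eqref{Lbound} also shows that $\varphi\mapsto\int\varphi(z)L(z,\cdot)\,dz$ is continuous on $\cS$. Its transpose $R_+$ is therefore continuous on $\cS'$.

Let $b\in\cS$. By \eqref{UK} and Lemma \ref{kernel} with $N=0$,
\begin{equation}\label{series}
R_+b=-\sum_{k\geq0}\partial_tU_tP_+b\,\big|_{t=k+1/2}=\sum_{k\geq0}iQ(D)U_{k+1/2}P_+b,
\end{equation}
with convergence in $\cS'$. By \eqref{Et} we have $\|U_kP_+b\|_{L^\infty}=O(k^{-n})$, so \eqref{average} yields
\[
TR_+b=\sum_{k\geq0}(U_k-U_{k+1})P_+b=P_+b.
\]
By density, $TR_+=P_+$ on $\cS'$.

On $\rnn$ put $R_-b=\overline{R_+\overline b}$. Then $TR_-=P_-$. Also $R_-b\in e^{-iQ}\cB_1$, since the entire extension of $\overline a$ is $\zeta\mapsto\overline{a(\overline\zeta)}$. The operator in \eqref{R} is $R=R_++R_-$. Hence $Rb\in\cC_1$ and $TRb=b$.

The kernel in \eqref{R} is real, so $R$ preserves real symbols. If $b$ is a polynomial, then $U_tP_+b(z)$ is a polynomial in $(t,z)$. Pair \eqref{EM} with $b$, taking $J$ large. By \eqref{UK} the integral term vanishes and the other terms are polynomials in $z$. Thus $R_+b$ is a polynomial, and so is $R_-b$.
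\end{proof}

\begin{example}\rm
The reflection $\psi(x)\mapsto\psi(-x)$ has Weyl symbol $\pi^n\delta$. Since $K(t,\zeta,0)=\frac12E_t(\zeta)$, formula \eqref{R} gives it the Born--Jordan symbol
\[
a(x,p)=\sum_{t\in\{\frac12,\frac32,\ldots\}}\frac1{(2t)^n}\Big(\frac nt\cos\frac{xp}t-\frac{xp}{t^2}\sin\frac{xp}t\Big).
\]
\end{example}

\section{Invertibility in spaces of entire functions}
We first observe that existence and uniqueness are incompatible in any symbol class of the usual kind.

\begin{proposition}\label{nogo}
Let $X\subset\cS'$ be a vector space which is stable under differentiation, or under translations. If $T(X)=\cS'$, then $T$ is not injective on $X$.
\end{proposition}
\begin{proof}
Take $\xi_0$ with $Q(\xi_0)=2\pi$, and $a\in X$ with $Ta=e^{i\xi_0\cdot z}$. Then $T$ annihilates $(D_j-\xi_{0,j})a$ for all $j$, and $a(\cdot+h)-e^{i\xi_0\cdot h}a$ for all $h$. If $T$ were injective on $X$, we would get $a=ce^{i\xi_0\cdot z}$ in either case. But then $Ta=\Theta(\xi_0)a=0$.
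\end{proof}

\begin{theorem}\label{threshold}
Let $\kappa\geq0$.
\begin{itemize}
\item[(i)] $T(\cB_\kappa)=\cS'$ if and only if $\kappa\geq2$. If $\kappa<2$, the reflection operator has no entire Born--Jordan symbol satisfying \eqref{weak}, whatever the values of $C,N,M$.
\item[(ii)] $T(\cC_\kappa)=\cS'$ if and only if $\kappa\geq1$.
\item[(iii)] $T$ is injective on $\cC_\kappa$ if and only if $\kappa<1$.
\end{itemize}
\end{theorem}
\begin{proof}
Suppose that $a$ satisfies \eqref{weak} with $\kappa<2$. Lemma \ref{rotation} applies with $t_0=1/2$ and $\theta$ small. By \eqref{average}, $Ta$ is a continuous function, so $Ta\neq\pi^n\delta$. Together with Theorem \ref{main} and the inclusion $\cC_\kappa\subset\cB_{2\kappa}$, this proves (i) and (ii). For $\kappa\geq1$, injectivity on $\cC_\kappa$ fails by (ii) and Proposition \ref{nogo}. It remains to prove injectivity for $\kappa<1$, and we may assume $\kappa>0$.

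For $g\in\cB_c$, $c>0$, and complex $t$ with $|t|<1/c$, let
\[
G_g(t)=(2\pi)^{-n}\int_{\rnn}e^{-|y|^2/2}g(\sqrt t\,e^{i\pi S/4}y)\,dy.
\]
The substitution $y\mapsto-y$ shows that the choice of the square root is irrelevant. Since $|g(\zeta)|\leq C(1+|\zeta|)^Ne^{c|\zeta|^2/2}$, the function $G_g$ is holomorphic in the disc $|t|<1/c$, and
\begin{equation}\label{Gbound}
|G_g(t)|\leq C'(1-c|t|)^{-n-N/2}.
\end{equation}
We have $Q(e^{\pm i\pi S/4}y)=\pm i|y|^2/2$. So Lemma \ref{rotation}, with $M=0$ and $\theta=\pi/4$, gives
\begin{equation}\label{GU}
G_g(t)=U_tg(0),\qquad-1/c<t<1/c.
\end{equation}
For negative $t$ we have used here that $e^{-i\pi S/4}y=ie^{i\pi S/4}(-Sy)$ and that $-S$ is orthogonal.

Now let $a=e^{i\kappa Q}g_++e^{-i\kappa Q}g_-$, with $g_\pm\in\cB_\kappa$, and suppose $Ta=0$. For small $t>0$, a dilation in $y$ shows that $G_a(t)$ equals
\[
F(t)=\sum_\pm(1\pm\kappa t)^{-n}\,G_{g_\pm}\Big(\frac t{1\pm\kappa t}\Big).
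\]
Observe that
\[
1-\Big|\frac{\kappa t}{1\pm\kappa t}\Big|^2=\frac{1\pm2\kappa\re t}{|1\pm\kappa t|^2}.
\]
Therefore $F$ is holomorphic in the whole strip $|\re t|<1/(2\kappa)$, whose width exceeds $1$. By \eqref{Gbound} it grows at most polynomially on $|\re t|\leq1/2$. By analytic continuation and \eqref{GU}, applied to $a\in\cB_{2\kappa}$, we have $F(t)=U_ta(0)$ at all real points of the strip.

Since $Ta=0$, \eqref{average} gives $F(t+\frac12)=F(t-\frac12)$ for small real $t$, and hence for $|\re t|<1/(2\kappa)-1/2$. So $F$ extends to a periodic entire function of polynomial growth, which must be constant. Consequently
\[
a(0)=F(0)=\int_{-1/2}^{1/2}F(t)\,dt=Ta(0)=0.
\]
Every derivative of $a$ also belongs to $\cC_\kappa$ and is annihilated by $T$. Thus all derivatives of $a$ vanish at the origin, and $a=0$.
\end{proof}

\section{Invertibility in weighted Sobolev and related spaces}
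\begin{theorem}\label{sobolev}
For $s,m,s',m'\in\R$ the following are equivalent:
\begin{itemize}
\item[(i)] for every $b\in H^{s,m}$ there is $a\in H^{s',m'}$ with $\BJ(a)=\W(b)$;
\item[(ii)] the operator $R$ in \eqref{R} is bounded from $H^{s,m}$ to $H^{s',m'}$;
\item[(iii)] $m'<-1/2$, $m'\leq m-1$ and $s'+m'\leq s+\min(m,0)-2$.
\end{itemize}
\end{theorem}
The proof uses coordinates in which $U_t$ becomes a translation.

\subsection{Straightening the flow}
The vector field $Y=S\xi\cdot\partial_\xi$ generates $V_\tau$, and $YQ=|\xi|^2$. Hence every point $\xi_0\neq0$ has a neighborhood $\Omega\not\ni0$ with coordinates $\eta=\Psi(\xi)$ such that $\eta_1=Q(\xi)$ and $Y\eta'=0$. We call these charts \emph{adapted}. In an adapted chart $Y=|\xi|^2\partial_{\eta_1}$. Since $Q(\lambda\xi)=\lambda\cdot\lambda\Psi_1(\xi)$, the operators \eqref{Lambda} satisfy
\begin{equation}\label{translation}
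\Lambda^\chi_\lambda U_tf(y)=\Lambda^\chi_\lambda f(y-t\lambda e_1),\qquad\Lambda^\chi_\lambda Q(D)f=\lambda^2\Lambda^{Q\chi}_\lambda f.
\end{equation}
The next lemma says that $\Lambda^\chi_\lambda P_+b$ is concentrated in the half-space $y_1\geq0$.

\begin{lemma}\label{outgoing}
Let $(\Omega,\Psi)$ be adapted, $\chi\in C_c^\infty(\Omega)$ and $J\in\mathbb{N}$. For $b\in\cS$ the functions $f_\lambda=\Lambda_\lambda^\chi P_+b$ satisfy
\[
\sum_\lambda\lambda^{2s}\big(\|f_\lambda\|_{L^2_m}^2+\|1_{\{y_1<0\}}y_1^Jf_\lambda\|_{L^2_m}^2\big)\leq C\|b\|_{H^{s,m}}^2.
\]
\end{lemma}
\begin{proof}
Choose $\epsilon>0$ and $\widetilde\chi\in C_c^\infty(\Omega)$ so that $\widetilde\chi(e^{\tau S}\xi)=1$ for $\xi\in\operatorname{supp}\chi$ and $|\tau|\leq\epsilon$. Let $\omega\in C_c^\infty(-\epsilon,\epsilon)$ be even and equal to $1$ near $0$. Write $P_+=P'+P''$, where $P'$ is given by \eqref{P} with $\omega(\tau)$ in place of $e^{-\tau^2}$. We prove the estimate for each part.

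We have $P''=\int h(\tau)V_\tau\,d\tau$, where $h$ is smooth and has Gaussian decay together with its derivatives. So $Y^jP''=(-1)^j\int h^{(j)}(\tau)V_\tau\,d\tau$ is bounded on $H^{s,m}$ for every $j$. Now $\partial_{\eta_1}=|\xi|^{-2}Y$, $\widehat{Yf}=-Y\widehat f$, and $Y$ commutes with dilations. Therefore
\[
y_1^J\Lambda_\lambda^\chi P''b=\lambda^{-J}\sum_{j=0}^J\Lambda_\lambda^{\psi_j}Y^jP''b
\]
with $\psi_j\in C_c^\infty(\Omega)$ independent of $\lambda$. The estimate for $P''$ follows from \eqref{equiv} and \eqref{LP1}.

To treat $P'$, put $v(\Psi(\xi))=\widetilde\chi(\xi)\widehat b(\lambda\xi)$ and regard $\chi$ as a function of $\eta=\Psi(\xi)$. For $\xi\in\operatorname{supp}\chi$ and $|\tau|\leq\epsilon$ we have $\Psi(e^{\tau S}\xi)=\eta+re_1$, where $r=Q(e^{\tau S}\xi)-Q(\xi)$ and $\partial_\tau r>0$. We use $\widehat{V_\tau b}=V_{-\tau}\widehat b$, replace $\tau$ by $-\tau$, and take $r$ as the variable of integration. This gives
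\[
\widehat{\Lambda_\lambda^\chi P'b}(\lambda\eta)=\frac12(\chi v)(\eta)+\frac i{2\pi}\pv\int k(\eta,r)\,v(\eta+re_1)\,\frac{dr}r,
\]
where $k=\chi(\eta)\omega(\tau)\frac r\tau\frac{\partial\tau}{\partial r}$. The function $k$ is smooth, compactly supported and independent of $\lambda$, and $k(\eta,0)=\chi(\eta)$. On the other hand, multiplication by $1_{\{y_1>0\}}$ acts on Fourier transforms as
\[
\Pi g(\eta)=\frac12g(\eta)+\frac i{2\pi}\pv\int g(\eta+re_1)\,\frac{dr}r.
\]
Hence $\widehat{\Lambda_\lambda^\chi P'b}(\lambda\,\cdot)=\Pi(\chi v)+\mathcal{L}v$, where
\[
\mathcal{L}v(\eta)=\int\ell(\eta_1,t,\eta')v(t,\eta')\,dt,\qquad\ell=\frac i{2\pi}\,\frac{k(\eta,t-\eta_1)-\chi(t,\eta')}{t-\eta_1}.
\]
In other words,
\[
\Lambda_\lambda^\chi P'b=1_{\{y_1>0\}}\Lambda_\lambda^\chi b+d_\lambda,\qquad\widehat{d_\lambda}(\lambda\eta)=\mathcal{L}v(\eta).
\]

The kernel $\ell$ is smooth, because the numerator vanishes at $t=\eta_1$. It is supported in a fixed compact set in $(t,\eta')$, and it is $O(\langle\eta_1\rangle^{-1})$ together with all its derivatives. So all derivatives of $\ell$ are square integrable in $(\eta_1,t)$, uniformly in $\eta'$. By the Leibniz rule and the Cauchy--Schwarz inequality, $\partial_{\eta_1}^j\mathcal{L}$ and its transpose are bounded for the norm $\|\langle D/\lambda\rangle^mv\|_{L^2}$, uniformly in $\lambda$, when $m\in\mathbb{N}$. Duality and interpolation give the same for all real $m$. After rescaling, this means that
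\[
\|y_1^jd_\lambda\|_{L^2_m}\leq C_j\lambda^{-j}\|\Lambda_\lambda^{\widetilde\chi}b\|_{L^2_m},\qquad j\geq0.
\]
We conclude again by \eqref{equiv} and \eqref{LP1}.
\end{proof}

\subsection{Proof of Theorem \ref{sobolev}}
Since $TR=I$, (ii) implies (i).\par\medskip

{\it (iii) implies (ii).} As $R$ is continuous on $\cS'$ and $\cS$ is dense in $H^{s,m}$, it suffices to estimate $Rb$ for $b\in\cS$. Choose each $\chi_\nu$ in \eqref{LP2} with support in an adapted chart. By \eqref{series} and \eqref{translation},
\[
\Lambda_\lambda^{\chi_\nu}R_+b(y)=i\lambda^2\sum_{k\geq0}f_\lambda(y-(k+\tfrac12)\lambda e_1),\qquad f_\lambda=\Lambda_\lambda^{Q\chi_\nu}P_+b.
\]
Since $s'+2+m'-\min(m,0)\leq s$, Lemma \ref{hardy} gives, for a large integer $J$,
\[
\lambda^{s'}\|\Lambda_\lambda^{\chi_\nu}R_+b\|_{L^2_{m'}}\leq C\lambda^s\big(\|f_\lambda\|_{L^2_m}+\|1_{\{y_1<0\}}y_1^Jf_\lambda\|_{L^2_m}\big).
\]
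By Lemma \ref{outgoing}, \eqref{equiv} and \eqref{LP2}, the operator $(1-\chi_0(D))R_+$ is bounded from $H^{s,m}$ to $H^{s',m'}$. By complex conjugation, so is $(1-\chi_0(D))R_-$. Finally, $\Theta$ has no zeros on the support of $\chi_0$, so $\chi_0(D)Rb=(\chi_0/\Theta)(D)b$. This term satisfies the required bound because $m'\leq m$.\par\medskip

{\it (i) implies (iii).} Apply the open mapping theorem to the projection $(a,b)\mapsto b$ on the closed subspace $\{Ta=b\}$ of $H^{s',m'}\times H^{s,m}$. It shows that the solution in (i) can be chosen with
\begin{equation}\label{open}
\|a\|_{H^{s',m'}}\leq C\|b\|_{H^{s,m}}.
\end{equation}
Fix an adapted chart $(\Omega,\Psi)$ on which $Q\neq0$, a point $\xi_0\in\Omega$, and $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\xi_0$. Fix also $g\in\cS$ with compact spectrum and $|g(y)|\geq2$ for $|y|\leq1$. For a nonempty finite set $I$ of nonnegative integers, put
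\[
f(y)=\sum_{j\in I}g_\lambda(y-j\lambda e_1),\qquad g_\lambda(y)=e^{i\lambda\Psi(\xi_0)\cdot y}g(y).
\]
In what follows $\lambda\geq\lambda_0$, where $\lambda_0$ is large. Neither $\lambda_0$ nor the constants depend on $I$. The Cauchy--Schwarz inequality gives $|f(y)|^2\leq C\sum_{j\in I}|g(y-j\lambda e_1)|$, whence
\[
\|f\|_{L^2_m}^2\leq C\sum_{j\in I}\langle j\lambda\rangle^{2m}.
\]
The spectrum of $f$ lies within a bounded distance of $\lambda\Psi(\xi_0)$. So $f=\Lambda_\lambda^\chi b$ for some $b\in\cS$ with $b=\chi(D/\lambda)b$, and $\|b\|_{H^{s,m}}\leq C\lambda^s\|f\|_{L^2_m}$ by \eqref{equiv}. Let $a$ solve $Ta=b$ and satisfy \eqref{open}, and set $u=\lambda^{-2}\Lambda_\lambda^{\chi/(iQ)}a$. This is a smooth function, since it has compact spectrum. From $iQ(D)T=U_{-1/2}-U_{1/2}$, \eqref{translation}, \eqref{equiv} and \eqref{LP1} we get
\[
u(y+\tfrac\lambda2e_1)-u(y-\tfrac\lambda2e_1)=f(y),\qquad\|u\|_{L^2_{m'}}\leq C\lambda^{s-s'-2}\|f\|_{L^2_m}.
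\]
Let $k\geq\max I$ and $|y|\leq1$. Summing the first identity over the points $y+l\lambda e_1$, $|l|\leq k$, we obtain
\begin{multline*}
\big|u(y+(k+\tfrac12)\lambda e_1)-u(y-(k+\tfrac12)\lambda e_1)\big|\\
\geq\#I\,\Big(|g(y)|-\sum_{l\neq0}|g(y+l\lambda e_1)|\Big)\geq\#I.
\end{multline*}
The unit balls centered at $\pm(k+\frac12)\lambda e_1$ are disjoint. Integrating over them gives
\[
(\#I)^2\lambda^{2m'}\sum_{k\geq\max I}(k+1)^{2m'}\leq C\lambda^{2(s-s'-2)}\sum_{j\in I}\langle j\lambda\rangle^{2m}.
\]
The series on the left must converge, so $m'<-1/2$. Taking $I=\{0\}$ and $I=\{1\}$ and letting $\lambda\to\infty$, we find $s'+m'\leq s-2$ and $s'+m'\leq s+m-2$. Finally, fix $\lambda$ and take $I=\{l,\ldots,2l\}$. Then $l^{2m'+3}\leq C_\lambda l^{2m+1}$ for all $l\geq1$, so $m'\leq m-1$.\qed

\subsection{Modulation and Wiener amalgam spaces}
Let $1\leq q\leq\infty$ and $m\in\R$. We consider vector spaces $X\subset\cS'$ such that
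\begin{equation}\label{X}
\chi(D)X\subset L^q_m\quad\text{and}\quad\chi(D)L^q_m\subset X\qquad\text{for all }\chi\in C_c^\infty.
\end{equation}
For $s\in\R$ and $1\leq r\leq\infty$, this covers the Sobolev spaces $\langle D\rangle^{-s}L^q_m$, the modulation spaces $M^{q,r}$ with weight $\langle z\rangle^m\langle\xi\rangle^s$, and the Wiener amalgam spaces $W(\mathcal{F}L^r_s,L^q_m)$ and $W(L^r,L^q_m)$; see \cite{groch} for background. The uniqueness statement below is of a classical type, cf.\ \cite{ah} for $q=2$ and \cite{an} for $m=0$. We include it to complete the picture.

\begin{proposition}\label{modulation}
If $X$ satisfies \eqref{X}, then $X\not\subset T(X)$. Moreover, $T$ is injective on $X$ if and only if $\langle z\rangle^{m-n+1/2}\notin L^q$.
\end{proposition}
\begin{proof}
Suppose $X\subset T(X)$. Let $Q(\xi_0)=2\pi$, and let $\chi\in C_c^\infty$ equal $1$ near $\xi_0$. By \eqref{X}, $\chi(D)^2L^q_m\subset T(L^q_m)$. Arguing as for \eqref{open}, we can write every $\varphi\in\cS$ with spectrum in $\{\chi=1\}$ as $Ta$, with $\|a\|_{L^q_m}\leq C\|\varphi\|_{L^q_m}$. Hence
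\[
\|\varphi\|_{L^2}^2=\langle a,T\overline\varphi\rangle\leq C\|\varphi\|_{L^q_m}\|T\varphi\|_{L^{q'}_{-m}}.
\]
Translating $\varphi$ to infinity, we get the same inequality without weights. Take $\varphi(z)=e^{i\xi_0\cdot z}g(z/r)$, with $0\neq\widehat g\in C_c^\infty$ and $r$ large. Since $\Theta(\xi_0)=0$, the inequality gives $r^{2n}\leq Cr^{2n-1}$, a contradiction.

For $c\neq0$ the hypersurface $Q=c$ has nonzero Gaussian curvature. By stationary phase, the Fourier transform of a smooth compactly supported density on it is $O(\langle z\rangle^{1/2-n})$, locally uniformly in $c$ and in the density \cite[Section 7.7]{hormander}. Taking $c=2\pi$, we obtain a nonzero element of $X\cap\ker T$ whenever $\langle z\rangle^{m-n+1/2}\in L^q$.

Conversely, assume $\langle z\rangle^{m-n+1/2}\notin L^q$. This means that $\nu=n-\frac12-m-2n/q$ satisfies $\nu\leq0$, with strict inequality if $q=\infty$. Suppose that $Ta=0$ and $0\neq a\in X$. The zeros of $\Theta$ are simple, so localizing $\widehat a$ gives a nonzero $u\in L^q_m$ with compact spectrum and $(Q-2\pi k)\widehat u=0$, for some integer $k\neq0$. Take $\psi\in C_c^\infty(\{Q\neq0\})$ equal to $1$ near that spectrum, and $\beta\in C_c^\infty(1,2)$ with $\int\beta=1$. For $r\geq1$ we then have
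\[
u=u\ast h_r,\qquad\widehat{h_r}=\psi\int\beta(t)e^{-irt(Q-2\pi k)}\,dt.
\]
The coarea formula and the above decay give $|h_r(z)|\leq Cr^{-1}\langle z\rangle^{1/2-n}$. Outside a shell $r/C_0\leq|z|\leq C_0r$, integration by parts in $\xi$ gives $|h_r(z)|\leq C_N(r+|z|)^{-N}$ for every $N$. For fixed $z_0$ and $r\to\infty$, H\"older's inequality now yields
\[
|u(z_0)|\leq Cr^\nu\|1_{\{|z|\geq r/(2C_0)\}}u\|_{L^q_m}+o(1)\longrightarrow0.
\]
Thus $u=0$, a contradiction.
\end{proof}

In particular $\BJ$ is injective on $H^{s',m'}$ exactly when $m'\geq-1/2$, which is the complement of the first condition in \eqref{range}.

\end{document}
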